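\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\num}{\mathsf N}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\var}{Var}

\title{Fluctuations of extreme eigenvalues of\\ fermionic embedded Gaussian ensembles}
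\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $m$ fermions in $N$ orbitals with a $k$-body interaction drawn from the GOE or the GUE. For $k=2$ this is the two-body random ensemble. We prove that, for every fixed $k\geq2$ and at constant filling $m/N$, the largest eigenvalue and the ground state energy are asymptotically Gaussian, with an explicit variance. This settles, for fixed $k$, a problem stated by Carro, Benet and P\'erez Castillo. To leading order, the fluctuations coincide with those of the centroid of the spectrum. In the unitary class, and in the orthogonal class with $k$ even, the same holds for all eigenvalues outside a very sparse set of indices. The main step is to show that no state of nearly extremal energy has one-body or pairing order, in any basis of orbitals.
\end{abstract}

\section{Introduction and main results}

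Let $c_1,\dots,c_N$ be fermionic annihilation operators on the Fock space $\cF=\bigoplus_{n=0}^N\cH_n$, where $\cH_n=\bigwedge^n\mathbb C^N$. For $\alpha=\{a_1<\dots<a_r\}\subset\{1,\dots,N\}$ put $c_\alpha:=c_{a_r}\cdots c_{a_1}$. A matrix $v$ indexed by the $r$-element subsets defines the $r$-body operator
\[
\widehat v:=\sum_{|\alpha|=|\gamma|=r}v_{\alpha\gamma}\,c_\alpha^*c_\gamma\,,
\]
which preserves each $\cH_n$.

\begin{definition}[Embedded ensembles]
Let $\sigma:=N^{1/2-k}$. Let $V$ be a real symmetric or complex Hermitian random matrix, indexed by the $k$-element subsets, with density proportional to $\exp(-\tr V^2/(2\sigma^2))$. Set $H:=\widehat V$. The restriction of $H$ to $\cH_m$ is the \emph{embedded Gaussian orthogonal}, respectively \emph{unitary}, \emph{ensemble of rank $k$}. Its eigenvalues are $\lambda_1\geq\dots\geq\lambda_D$, where $D:=\binom Nm$.
\end{definition}

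With this choice of $\sigma$ one has $\E\|H\|=O(N)$. We are interested in the limit law of $\lambda_1$. By the symmetry $V\mapsto-V$, it also determines that of the ground state energy $\lambda_D$.

Embedded ensembles were introduced in nuclear physics \cite{FW,BF,MF} as random Hamiltonians that respect the few-body nature of physical forces. See \cite{BW,KCV} for reviews. For $k=m$ they reduce to the GOE and GUE, and $\lambda_1$ obeys the Tracy--Widom law. For fixed $k$ and $m$ proportional to $N$, the matrix has exponentially large size but only polynomially many independent parameters.

In this situation, what is known about the law of the extreme eigenvalues comes from simulations, which go back to \cite{BF}. For $k=2$, modified Gumbel laws have been fitted to the lowest eigenvalue; see \cite[Section 4.2]{KCV}. Carro, Benet and P\'erez Castillo \cite{CBP} simulated systems with few particles. They observed a slightly skewed, nearly Gaussian law for small $k/m$, and a crossover to the Tracy--Widom law as $k/m\to1$. They state the limit at constant filling as an open problem \cite[Section 4]{CBP}.

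The closest rigorous work concerns the Sachdev--Ye--Kitaev (SYK) model, the analogue of $H$ without conservation of particle number. There the largest eigenvalue has recently been located to leading order \cite{BKM,He}, and the free energy is known to satisfy a central limit theorem at high temperature \cite{KNNS}. Gaussian fluctuations of the ground state energy were observed numerically in \cite{GMV}. Anschuetz, Chen, Kiani and King \cite{ACKK} proved a concentration inequality for the largest eigenvalue. Their argument applies to $H$ and gives $\var\lambda_1=O(N^{1-k})$, but it does not give a limit law.

Throughout, we fix $k\geq2$ and $\tau\in(0,1/2)$, and assume that the filling satisfies
\begin{equation}\label{filling}
\nu:=m/N\in[\tau,1-\tau]\,.
\end{equation}
Constants $C,c>0$ depend only on $k$ and $\tau$, and $N$ is large enough in terms of these. We write $X\lesssim Y$ for $X\leq CY$. The \emph{centroid} of the spectrum is
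\begin{equation}\label{defZ}
\cZ:=\frac1D\sum_{i=1}^D\lambda_i=\binom mk\binom Nk^{-1}\tr V\,.
\end{equation}
It is a centred Gaussian variable with variance
\[
\Sigma^2:=\sigma^2\binom mk^2\binom Nk^{-1}=\big(1+O(N^{-1})\big)\frac{\nu^{2k}}{k!\,N^{k-1}}\,.
\]
Put $\delta:=3^{-k}/8$.

\begin{theorem}[Extreme eigenvalues]\label{thm1}
Fix $k\geq2$ and assume \eqref{filling}. In both symmetry classes, for $i=1$ and $i=D$,
\begin{equation}\label{main}
\E\big(\lambda_i-\E\lambda_i-\cZ\big)^2\leq C(\log N)^{-\delta}\,\Sigma^2\,.
\end{equation}
In particular, $\Sigma^{-2}\var\lambda_i\to1$, and
\[
\frac{\sqrt{k!\,N^{k-1}}}{\nu^k}\,(\lambda_i-\E\lambda_i)\overset{\mathrm d}{\longrightarrow}\mathcal N(0,1)\,.
\]
\end{theorem}

Our second result extends \eqref{main} into the spectrum. We call the orthogonal ensemble with odd $k$ the \emph{odd orthogonal case}.

\begin{theorem}[The rest of the spectrum]\label{thm2}
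Fix $k\geq2$, assume \eqref{filling}, and exclude the odd orthogonal case. There is a deterministic set $\mathcal B$ of indices with
\[
|\mathcal B\cap[1,n]|\leq n\exp(-N^{1/9})\qquad\text{for all }n\leq\lceil D/2\rceil\,,
\]
such that \eqref{main} holds for $\lambda_i$ and $\lambda_{D+1-i}$ whenever $i\leq\lceil D/2\rceil$ and $i\notin\mathcal B$.
\end{theorem}

In particular, no index $i<\exp(N^{1/9})$ is exceptional. Any fixed number of eigenvalues covered by Theorem \ref{thm2} converge jointly, after centring and division by $\Sigma$, to one and the same standard Gaussian variable.

\begin{remark}
Spectra of the two-body random ensemble are often recentred sample by sample in numerical work \cite{FHMS}. Our theorems show that this removes the leading fluctuation of the individual levels, including the extreme ones. The device of subtracting a single trace statistic from an extreme eigenvalue and bounding the remainder is used for sparse random matrices in \cite{HLY,HK}, where the statistic is the trace of the square of the matrix.
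\end{remark}

\begin{remark}
The assumption $k\geq2$ is essential to the proof. For $k=1$, $\lambda_1$ is the sum of the $m$ largest eigenvalues of $V$. This is a partial linear statistic of a Wigner matrix, for which see \cite{BPZ}. We do not treat growing $k$ or bounded $m$, and we do not expect the rate in \eqref{main} to be optimal.
\end{remark}

Section \ref{sec:pre} fixes notation and states two a priori bounds, whose proofs are in Appendix \ref{app}. Section \ref{sec:outline} explains the argument. In Section \ref{sec:main} we derive both theorems from three auxiliary results, which are proved in Sections \ref{sec:order}--\ref{sec:levels}.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms. The number operator is $\num:=\sum_ac_a^*c_a$. A \emph{state} is a positive semidefinite operator of trace one on $\cF$. We denote by $\omega$ the state in which the orbitals are occupied independently, each with probability $\nu$.

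Let $E_{\alpha\gamma}$ be the matrix units. We use the orthonormal basis $(e_x)$ consisting of the matrices $E_{\alpha\alpha}$, $(E_{\alpha\gamma}+E_{\gamma\alpha})/\sqrt2$ and, in the unitary class only, $\ii(E_{\alpha\gamma}-E_{\gamma\alpha})/\sqrt2$. Then $\|\widehat e_x\|\leq2$ and
\[
H=\sigma\sum_xg_x\widehat e_x\,,
\]
where the $g_x$ are independent standard Gaussians.

\subsection{Correlation tensors}
The Majorana operators $\chi_{2a-1}:=c_a+c_a^*$ and $\chi_{2a}:=\ii(c_a-c_a^*)$ are anticommuting Hermitian involutions. Put $\chi(u):=\sum_vu(v)\chi_v$ for $u\in\mathbb R^{2N}$. For $I\subset\{1,\dots,2N\}$, let $\chi_I$ be the product of the $\chi_v$, $v\in I$, in increasing order.

For even $q$, let $M_q(\rho)$ be the antisymmetric $q$-tensor whose entry at distinct indices $v_1,\dots,v_q$ is $\tr\rho\chi_{v_1}\cdots\chi_{v_q}$. Its entries are real if $4\mid q$ and purely imaginary otherwise. A set used as an argument of a tensor stands for its elements in increasing order, and $|t|^2:=\sum_{|I|=q}|t(I)|^2$.

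The $r$-body density matrix of $\rho$ is given by $\Gamma_r(\rho)_{\gamma\alpha}:=\tr\rho c_\alpha^*c_\gamma$. Thus $\tr\rho\widehat v=\tr\Gamma_r(\rho)v$, and $\Gamma_r(\omega)=\nu^r\,\mathrm{Id}$.

\begin{lemma}\label{lem:HS}
For fixed even $q$ and all states $\rho,\rho'$, with constants depending also on $q$,
\begin{gather}
|M_q(\rho)|^2\lesssim N^{q/2}\,,\qquad\sum_{|I|=|J|=q}|\tr\rho\chi_I^*\chi_J|^2\lesssim N^q\,,\qquad\|\Gamma_k(\rho)\|_2^2\lesssim N^k\,,\label{HS}\\
\|\Gamma_k(\rho)-\Gamma_k(\rho')\|_2^2\lesssim\sum_{s=1}^kN^{k-s}\,|M_{2s}(\rho)-M_{2s}(\rho')|^2\,.\label{GammaM}
\end{gather}
\end{lemma}

The first bound in \eqref{HS} is the commutation index bound of \cite{HO,Linz,ACKK}. The third is a form of the estimates in \cite{Chr,Vis}.

\begin{lemma}\label{lem:norm}
For Hermitian operators $Y_x$ on $\cF$ we have
\begin{equation}\label{khin}
\E\Big\|\sum_xg_xY_x\Big\|^2\lesssim N\sum_x\|Y_x\|^2\,.
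\end{equation}
In particular, $\E\|H\|^2\lesssim N^2$. Moreover, for a suitable $C$, the event
\[
\Omega:=\Big\{\|H\|\leq CN\,,\ \max_a\|[c_a,H]\|\leq CN^{1/4}\Big\}
\]
has probability at least $1-\e^{-N}$.
\end{lemma}

\subsection{Quadratic observables}
Let $\cA$ be the space of real antisymmetric $2N\times2N$ matrices. For $v<w$ and $A\in\cA$ set
\[
Q_{vw}:=\ii\chi_v\chi_w\,,\qquad Q_A:=\sum_{v<w}A_{vw}Q_{vw}\,,\qquad Q_A^\circ:=Q_A-\tr\omega Q_A\,.
\]
Bringing $A$ to block diagonal form shows that $\|Q_A\|=\|A\|_1/2\leq N\|A\|$. It also shows that $[Q_A,\cdot\,]$ acts on the span of the $\chi_v$ with eigenvalues in $[-2\|A\|,2\|A\|]$. Since $H$ has degree $2k$ in the $\chi_v$, the function $t\mapsto\e^{\ii tQ_A}H\e^{-\ii tQ_A}$ is a trigonometric sum with frequencies at most $4k\|A\|$. Bernstein's inequality, applied to its matrix elements, gives
\begin{equation}\label{bern}
\|[Q_A,H]\|\leq4k\|A\|\|H\|\,.
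\end{equation}

Let $\cA_0:=\{A\in\cA:\sum_aA_{2a-1,2a}=0\}$. For $A\in\cA_0$ we have $\tr\omega Q_A=0$ and
\begin{equation}\label{split}
Q_A=\widehat h+B+B^*\,,\qquad\|[B,B^*]\|\lesssim N\|A\|^2\,.
\end{equation}
Here $h$ is a traceless one-body matrix, and $B=\sum_{a<b}p_{ab}c_a^*c_b^*$ with $p$ antisymmetric and $\|p\|\lesssim\|A\|$. For general $A\in\cA$, let $A_0$ be its orthogonal projection onto $\cA_0$. Then $\|A_0\|\leq2\|A\|$, and $Q_A^\circ-Q_{A_0}$ is a multiple of $\num-m$. Hence
\begin{equation}\label{centre}
\tr\rho(Q_A^\circ)^2=\tr\rho Q_{A_0}^2\qquad\text{if $\rho$ is supported on }\cH_m\,.
\end{equation}

\subsection{Probabilistic tools}
Besides the Gaussian Poincar\'e, concentration and hypercontractive inequalities, we need two standard facts about the subgaussian norm $\|\cdot\|_{\psi_2}$.

\begin{lemma}[{\cite[Theorem 5.2.7 and Corollary 8.6.3]{Ver}}]\label{lem:tools}
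\leavevmode
\begin{enumerate}
\item[(i)] Let $O$ be Haar distributed on $\mathrm{SO}(N)$, and let $f$ be $L$-Lipschitz for $\|\cdot\|_2$. Then $\|f(O)-\E f(O)\|_{\psi_2}\lesssim L/\sqrt N$.
\item[(ii)] (Talagrand's comparison theorem.) Let $\mathcal T\subset\mathbb R^n$ be compact, and let $(\zeta_x)_{x\in\mathcal T}$ be a centred process with $\|\zeta_x-\zeta_y\|_{\psi_2}\leq L|x-y|$. Then $\E\sup_x\zeta_x\lesssim L\,\E\sup_x\langle\xi,x\rangle$, where $\xi$ is a standard Gaussian vector.
\end{enumerate}
\end{lemma}

\section{Outline of the proof}\label{sec:outline}

The gradient of $\lambda_1$ with respect to $V$ is the $k$-body density matrix of the top eigenvector. Subtracting $\cZ$ removes its component along the identity. By the Poincar\'e inequality, it therefore suffices to prove
\begin{equation}\label{goal}
\|\Gamma_k-\nu^k\,\mathrm{Id}\|_2^2=o(N^k)\,.
\end{equation}
This fails for Slater determinants and for paired (BCS) states. We show, by a deterministic argument, that order of these two kinds is the only obstruction. That is, \eqref{goal} holds once $Q_A^\circ=o(N)$ in mean square, uniformly over $\|A\|\leq1$.

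The difficulty is that $A$ may depend on $V$. We deal with it in three steps.
\begin{enumerate}
\item Gaussian integration by parts expresses the energy, which is $O(N)$, as a sum of susceptibilities of $k$-body operators. At a large inverse temperature $\beta$, their correlations at imaginary time $\beta/2$ must therefore be small. At this particular time, Jensen's inequality transfers the bound to quadratic operators. It follows that the system responds weakly to an independent Gaussian quadratic field.
\item By rotation invariance and Talagrand's theorem, for each fixed $A$ it is costly, with probability at least $1/2$, to give $Q_A$ a macroscopic expectation.
\item The energy cost concentrates so strongly that we can take a union bound over $\e^{O(N^2)}$ matrices $A$. This is where $k\geq2$ is used.
\end{enumerate}
No knowledge of $\E\lambda_1$ is required. To reach the other eigenvalues, we run the argument over states with $\rho\leq1/j$, using Fermi--Dirac weights in place of Gibbs weights.

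\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:main}

Pair creation changes the particle number, so we work on $\cK:=\cH_m\oplus\cH_{m+2}$. For real $j\in[1,D]$, let $\cS_j$ be the set of states supported on $\cK$ with $\rho\leq1/j$, and put
\[
\Lambda_j(Y):=\max_{\rho\in\cS_j}\tr\rho Y\,.
\]
We use the parameters $\Theta:=\exp(N^{1/8})$ and
\begin{equation}\label{param}
(\Delta,\beta):=\begin{cases}(N^{1/10},N^{3/4})&\text{in the odd orthogonal case,}\\(N^{9/10},N^{1/20})&\text{otherwise.}\end{cases}
\end{equation}
In both cases $\Delta\beta\leq N$ and $\Delta^2N^{k-1}\geq N^{11/5}$.

The main estimate is the following. It is proved in Section \ref{sec:order}.

\begin{proposition}[Absence of quadratic order]\label{prop:order}
Let $j\in[1,D]$. With probability at least $1-\e^{-N}$, every $\rho\in\cS_j$ with $\tr\rho H\geq\Lambda_j(H)-\Delta$ satisfies
\[
|\tr\rho Q_A|\lesssim\frac{N\|A\|}{\sqrt{\log N}}\qquad\text{for all }A\in\cA_0\,.
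\]
\end{proposition}

The next result is deterministic. It is proved in Section \ref{sec:wick}.

\begin{proposition}\label{prop:wick}
Let $\varepsilon\in[N^{-1},1]$. Suppose that a state $\rho$ satisfies $\tr\rho(Q_A^\circ)^2\leq\varepsilon^2N^2\|A\|^2$ for all $A\in\cA$. Then
\[
\|\Gamma_k(\rho)-\nu^k\,\mathrm{Id}\|_2^2\lesssim\varepsilon^{4\delta}N^k\,.
\]
\end{proposition}

We call the set $\{1\}$ \emph{admissible}. Outside the odd orthogonal case, we also call admissible every nonempty interval $\cI$ of positive integers with $\max\cI\leq\min\{2\Theta|\cI|,3D/4\}$. The following lemma is proved in Section \ref{sec:levels}.

\begin{lemma}\label{lem:levels}
Let $\cI$ be admissible and $j:=\max\{1,|\cI|/4\}$. On $\Omega$ we have $\lambda_{\max\cI}\geq\Lambda_j(H)-\Delta/2$.
\end{lemma}

These three results control averages of eigenvalues over admissible intervals.

\begin{lemma}\label{lem:window}
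Let $\cI$ be admissible and $\lambda_\cI:=|\cI|^{-1}\sum_{l\in\cI}\lambda_l$. Then $\var(\lambda_\cI-\cZ)\lesssim(\log N)^{-\delta}\Sigma^2$.
\end{lemma}

\begin{proof}
Let $(\psi_l)$ be an orthonormal eigenbasis of $H$ on $\cH_m$, and put $\rho:=|\cI|^{-1}\sum_{l\in\cI}\psi_l\psi_l^*$. Let $j$ be as in Lemma \ref{lem:levels}. We first work on the intersection of $\Omega$ with the event of Proposition \ref{prop:order}.

Take $A\in\cA_0$ with $\|A\|\leq1$, and let $R$ be the compression of $Q_A/N$ to $\cK$. Then $\|R\|\leq1$. Since $H$ preserves $\cK$, \eqref{bern} gives $\|[R,H]\|\lesssim1$. Replacing $A$ by $-A$ if necessary, assume that $\tr\rho R\geq0$. Define
\[
\rho':=z^{-1}(1+R)\rho(1+R)\,,\qquad z:=\tr\rho(1+R)^2\in[1,4]\,.
\]
This is a state with $\rho'\leq4/|\cI|$, so $\rho'\in\cS_j$. By Lemma \ref{lem:levels},
\[
\tr\rho'H\geq\frac1{z|\cI|}\sum_{l\in\cI}\lambda_l\|(1+R)\psi_l\|^2-2\|[R,H]\|\geq\lambda_{\max\cI}-C\geq\Lambda_j(H)-\Delta\,.
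\]
Thus Proposition \ref{prop:order} applies to $\rho'$. As $R^3\geq-R^2$, we obtain
\[
\tfrac14\tr\rho R^2\leq z^{-1}\tr\rho(R+2R^2+R^3)=\tr\rho'R\lesssim(\log N)^{-1/2}\,.
\]
The three terms in \eqref{split} map $\cH_m$ to different sectors. Hence $N^2\tr\rho R^2=\tr\rho(\widehat h^2+B^*B)$, and
\[
\tr\rho Q_A^2=N^2\tr\rho R^2+\tr\rho BB^*\leq2N^2\tr\rho R^2+CN\lesssim N^2(\log N)^{-1/2}\,.
\]
By \eqref{centre}, Proposition \ref{prop:wick} applies with $\varepsilon=C(\log N)^{-1/4}$. So, with probability at least $1-2\e^{-N}$,
\begin{equation}\label{flat}
\|\Gamma_k(\rho)-\nu^k\,\mathrm{Id}\|_2^2\lesssim(\log N)^{-\delta}N^k\,.
\end{equation}
On the remaining event, the left-hand side is $O(N^k)$ by \eqref{HS}.

The eigenvalues are Lipschitz functions of $g$, so they are all differentiable at almost every $g$. At such a point $\partial_{g_x}\lambda_l=\sigma\langle\psi_l,\widehat e_x\psi_l\rangle$. This also holds at a multiple eigenvalue, where differentiability forces the compression of $\widehat e_x$ to the eigenspace to be scalar. Since $\tr\Gamma_k(\rho)=\binom mk$, \eqref{defZ} gives
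\[
\partial_{g_x}(\lambda_\cI-\cZ)=\sigma\tr\Gamma^\circ e_x\,,
\]
where $\Gamma^\circ$ is the traceless part of $\Gamma_k(\rho)$. We have $\|\Gamma^\circ\|_2\leq\|\Gamma_k(\rho)-\nu^k\,\mathrm{Id}\|_2$. The Poincar\'e inequality and \eqref{flat} now yield
\[
\var(\lambda_\cI-\cZ)\leq\sigma^2\,\E\|\Gamma^\circ\|_2^2\lesssim(\log N)^{-\delta}N^{1-k}\lesssim(\log N)^{-\delta}\Sigma^2\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Lemma \ref{lem:window} with $\cI=\{1\}$. The case $i=D$ follows because $V\mapsto-V$ sends $(\lambda_i,\cZ)$ to $(-\lambda_{D+1-i},-\cZ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By the same symmetry it suffices to consider $\lambda_i$ with $i\leq\lceil D/2\rceil$. Let $\mathcal B$ be the set of such $i$ for which \eqref{main} fails, with a sufficiently large constant $C$. Let $n\leq\lceil D/2\rceil$. If $n\leq\Theta$, then every singleton in $[1,n]$ is admissible, and $\mathcal B\cap[1,n]$ is empty.

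If $n>\Theta$, put $\ell:=\lceil n/\Theta\rceil\leq2n/\Theta$. Cover $[1,n]$ by the intervals $\cI_b:=\{(b-1)\ell+1,\dots,b\ell\}$ with $1\leq b\leq\lceil n/\ell\rceil$. They are admissible, because $b\leq2\Theta$ and $b\ell\leq n+\ell\leq3D/4$. The widths $w_b:=\lambda_{\min\cI_b}-\lambda_{\max\cI_b}$ sum to at most $2\|H\|$, so $\sum_b\E w_b^2\lesssim N^2$. Hence $\E w_b^2\leq N^{-k}$ for all but $O(N^{k+2})$ values of $b$.

If $\E w_b^2\leq N^{-k}$ and $i\in\cI_b$, then \eqref{main} follows from $|\lambda_i-\lambda_{\cI_b}|\leq w_b$ and Lemma \ref{lem:window}. Therefore $|\mathcal B\cap[1,n]|\leq CN^{k+2}n/\Theta\leq n\exp(-N^{1/9})$.
\end{proof}

\section{Proof of Proposition \ref{prop:order}}\label{sec:order}

In this section $j\in[1,D]$ is given, and we write $\Lambda=\Lambda_j$. All estimates are uniform in $j$.

\subsection{Comparison of correlations}
For a positive semidefinite operator $X$ on $\cF$, define the nonnegative quantities
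\[
G_r(X):=N^{-2r}\sum_x\tr X\widehat e_xX\widehat e_x\,,\qquad G_*(X):=N^{-2}\sum_{v<w}\tr XQ_{vw}XQ_{vw}\,.
\]
In $G_r$, the basis $(e_x)$ is that of the $r$-body matrices of the given symmetry class. If $X^2$ is a Gibbs state, these are correlations at imaginary time $\beta/2$. We view them as moments of an operator acting on $X$, as is done in the study of operator size \cite{QS}.

\begin{lemma}\label{lem:jensen}
Let $1\leq r\leq k$, with $r$ even in the orthogonal class. If $X\geq0$ and $\|X\|_2\leq1$, then
\[
G_*(X)\lesssim\big(G_r(X)+N^{-1}\big)^{1/r}\,.
\]
\end{lemma}

\begin{proof}
On the operators on $\cF$, with the Hilbert--Schmidt inner product, consider
\[
TX:=\frac1N\sum_ac_aXc_a^*\,,\qquad T^*X=\frac1N\sum_ac_a^*Xc_a\,.
\]
The contractions $X\mapsto c_aXc_a^*$ and $X\mapsto c_b^*Xc_b$ commute for $a\neq b$, because the two signs cancel. Thus $\|T\|\leq1$ and $\|[T,T^*]\|\leq2/N$. Jensen's inequality for the spectral measure of $T^*T$ at $X$, which has mass at most one, gives
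\begin{equation}\label{jensen}
\|T^rX\|_2^2\geq\langle X,(T^*T)^rX\rangle-C/N\geq\|TX\|_2^{2r}-C/N\,.
\end{equation}

In the unitary class $\sum_xe_x\otimes e_x=\sum_{\alpha,\gamma}E_{\alpha\gamma}\otimes E_{\gamma\alpha}$, so that
\[
G_r(X)=N^{-2r}\Big\|\sum_{|\gamma|=r}c_\gamma Xc_\gamma^*\Big\|_2^2=(r!)^{-2}\|T^rX\|_2^2\,.
\]
In the orthogonal class, $G_r(X)$ is the mean of this expression and of
\[
N^{-2r}\sum_{\alpha,\gamma}\tr Xc_\alpha^*c_\gamma Xc_\alpha^*c_\gamma=N^{-2r}\Big\|\sum_{|\gamma|=r}c_\gamma Xc_\gamma\Big\|_2^2+O(N^{-1})\,.
\]
To obtain this identity, replace the last factor $c_\alpha^*c_\gamma$ by $c_\gamma c_\alpha^*$. Since $r$ is even, this changes only the $O(N^{2r-1})$ terms with $\alpha\cap\gamma\neq\emptyset$. In both classes, \eqref{jensen} now gives $\|TX\|_2^{2r}\lesssim G_r(X)+N^{-1}$.

Finally, $\tr XQ_{vw}XQ_{vw}=\tr(\chi_vX\chi_v)(\chi_wX\chi_w)$ and $\sum_v\chi_vX\chi_v=2N(T+T^*)X$. Therefore $G_*(X)\leq2\|(T+T^*)X\|_2^2\lesssim\|TX\|_2^2+N^{-1}$.
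\end{proof}

\subsection{A smooth approximation of $\Lambda$}
Let $s(x):=-x\log x-(1-x)\log(1-x)$, and recall $\beta$ from \eqref{param}. For Hermitian $Y$ define
\[
F(Y):=\max_{\rho\in\cS_j}\Big\{\tr\rho Y+\frac1{\beta j}\tr s(j\rho)\Big\}\,.
\]
Since $0\leq s(x)\leq x\log(\e/x)$ and $\dim\cK\leq2^N$,
\begin{equation}\label{FLambda}
\Lambda(Y)\leq F(Y)\leq\Lambda(Y)+CN/\beta\,.
\end{equation}
Let $Y_\cK$ be the compression of $Y$ to $\cK$. The maximizer is $\rho_Y=n/j$, where $n=(1+\e^{-\beta(Y_\cK-\mu)})^{-1}$ on $\cK$, and $\mu$ is determined by $\tr n=j$. Such a $\mu$ exists because $j<\dim\cK$. The function $F$ is smooth, and its derivative in a Hermitian direction $S$ is $\partial_SF(Y)=\tr\rho_YS$. Put
\[
X\equiv X_Y:=\big(n(1-n)/j\big)^{1/2}\,,
\]
extended by zero to $\cF$. Then $\|X\|_2\leq1$.

\begin{lemma}\label{lem:hess}
Let $\rho^X:=X^2/\tr X^2$. For Hermitian $S$ and $u_0>0$,
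\[
\tr XSXS-(\tr\rho^XS)^2\leq\beta^{-1}\partial_S^2F(Y)\leq\e^{u_0}\tr XSXS+\|S\|^2/u_0\,.
\]
\end{lemma}

\begin{proof}
Work in an eigenbasis of $Y_\cK$, and let $y_a,n_a,X_a$ be the eigenvalues of $Y_\cK,n,X$. The constraint $\tr n=j$ gives $\partial_S\mu=\tr\rho^XS$. Differentiating $\tr\rho_YS$, we find
\[
\beta^{-1}\partial_S^2F(Y)=\sum_{a,b}\kappa_{ab}|S_{ab}|^2-(\tr X^2)(\tr\rho^XS)^2\,,
\]
where, with $u_{ab}:=\beta(y_a-y_b)/2$ and the usual convention at $u_{ab}=0$,
\[
\kappa_{ab}:=\frac{n_a-n_b}{2ju_{ab}}=X_aX_b\,\frac{\sinh u_{ab}}{u_{ab}}\,.
\]
The lower bound follows from $\kappa_{ab}\geq X_aX_b$. For the upper bound, use $\kappa_{ab}\leq\e^{u_0}X_aX_b$ when $|u_{ab}|\leq u_0$, and $\kappa_{ab}\leq(n_a+n_b)/(2ju_0)$ otherwise.
\end{proof}

In particular, the first two derivatives of $F$ are bounded. This justifies the integrations by parts below.

\subsection{The response to a Gaussian field}
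Let $(\xi_{vw})_{v<w}$ be independent standard Gaussians, independent of $H$, and set
\[
W:=N^{-1/2}\sum_{v<w}\xi_{vw}Q_{vw}\,.
\]

\begin{lemma}\label{lem:decay}
Uniformly in $t\geq0$, we have $\E G_*(X_{H+tW})\lesssim N^{-1/(20k)}$.
\end{lemma}

\begin{proof}
Write $Y=H+tW$ and $X=X_Y$. Suppose first that we are not in the odd orthogonal case. Integration by parts in $g$ and Lemma \ref{lem:hess} give
\[
CN\geq\E\tr\rho_YH=\sigma^2\sum_x\E\,\partial^2_{\widehat e_x}F(Y)\geq\beta\sigma^2\,\E\Big[N^{2k}G_k(X)-\|\Gamma_k(\rho^X)\|_2^2\Big]\,.
\]
By \eqref{HS} and $\sigma^2N^{2k}=N$, we get $\E G_k(X)\lesssim\beta^{-1}+N^{-k}\lesssim N^{-1/20}$. The claim follows from Lemma \ref{lem:jensen} with $r=k$ and Jensen's inequality.

In the odd orthogonal case, we use instead the $(k-1)$-body interaction contained in $V$. Define a linear map $L$ from $(k-1)$-body matrices to $k$-body matrices by
\[
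LE_{\alpha\gamma}:=\sum_{a\notin\alpha\cup\gamma}\pm E_{\alpha\cup\{a\},\gamma\cup\{a\}}\,,
\]
with the signs for which $\widehat{LE_{\alpha\gamma}}=c_\alpha^*\num c_\gamma=(\num-k+1)c_\alpha^*c_\gamma$. This map preserves real symmetric matrices. Each sum has at most $N$ terms, and each $k$-body matrix unit appears in at most $k$ of the sums. Hence $\|Lv\|_2^2\leq kN\|v\|_2^2$.

Let $(e_y)$ be the basis of the real symmetric $(k-1)$-body matrices, and put $f_y:=N^{-1}Le_y$ and $\eta_y:=\tr Vf_y$. The Gram matrix of $(f_y)$ has norm at most $k/N$, so the Gaussian vector $\eta$ has covariance at most $k\sigma^2/N$. By Jensen's inequality, the expectation of a convex function of $\eta$ can only increase when this covariance is replaced by $(k\sigma^2/N)\,\mathrm{Id}$. Thus \eqref{khin} gives
\[
\E\Big\|\sum_y\eta_y\widehat f_y\Big\|\lesssim\sigma N^{k-1}=N^{-1/2}\,.
\]
On $\cK$ we have $\widehat f_y=\nu\widehat e_y+O(N^{-1})$ in operator norm. Also $\sum_y(\tr\rho^X\widehat f_y)^2\leq(k/N)\|\Gamma_k(\rho^X)\|_2^2\lesssim N^{k-1}$. Integration by parts and Lemma \ref{lem:hess} therefore give
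\[
CN^{-1/2}\geq\sum_y\E\,\eta_y\tr\rho_Y\widehat f_y=\sigma^2\sum_y\E\,\partial^2_{\widehat f_y}F(Y)\geq\frac\beta N\Big(\nu^2\,\E G_{k-1}(X)-\frac CN\Big)\,.
\]
Hence $\E G_{k-1}(X)\lesssim\sqrt N/\beta+N^{-1}\lesssim N^{-1/4}$. Now apply Lemma \ref{lem:jensen} with the even integer $r=k-1$.
\end{proof}

Consider the random set of states
\[
\cL:=\{\rho\in\cS_j:\tr\rho H\geq\Lambda(H)-2\Delta\}\,.
\]

\begin{lemma}\label{lem:width}
We have $\E\sup_{\rho\in\cL}\tr\rho W\lesssim N/\sqrt{\log N}$.
\end{lemma}

\begin{proof}
We integrate by parts in $\xi$, and use Lemmas \ref{lem:hess} and \ref{lem:decay} with $u_0:=(\log N)/(40k)$. For $t\geq0$ this gives
\[
\frac{\mathrm d}{\mathrm dt}\E F(H+tW)=\frac tN\sum_{v<w}\E\,\partial^2_{Q_{vw}}F(H+tW)\lesssim t\beta N\Big(\e^{u_0}N^{-1/(20k)}+\frac1{u_0}\Big)\lesssim\frac{t\beta N}{\log N}\,.
\]
Integrate up to $t_0:=\sqrt{\log N}/\beta$. By \eqref{FLambda}, $\E\Lambda(H+t_0W)-\E\Lambda(H)\lesssim N/\beta$. On the other hand, every $\rho\in\cL$ satisfies
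\[
t_0\tr\rho W\leq\Lambda(H+t_0W)-\Lambda(H)+2\Delta\,.
\]
Since $\Delta\leq N/\beta$, the lemma follows.
\end{proof}

\subsection{Conclusion}
Fix a deterministic $A\in\cA_0$ with $\|A\|\leq1$, and put $\phi(A):=\sup_{\rho\in\cL}\tr\rho Q_A$. We first show that
\begin{equation}\label{fixedA}
\E\,\phi(A)_+\lesssim N/\sqrt{\log N}\,.
\end{equation}

For $O\in\mathrm{SO}(N)$, let $A^O:=(O\otimes\mathrm{Id}_2)A(O\otimes\mathrm{Id}_2)^{\mathsf T}$, where $O$ acts on the orbital index. The rotation of the orbitals by $O$ is implemented by a unitary on $\cF$ that preserves each $\cH_n$. Conjugation by this unitary maps $Q_A$ to $Q_{A^O}$ and preserves the law of $H$. Hence $\phi(A^O)$ has the same law as $\phi(A)$.

Let $O$ be Haar distributed and independent of $H$, and condition on $H$. Set
\[
\mathcal T:=\big\{(\tr\rho Q_{vw})_{v<w}:\rho\in\cL\big\}\,,\qquad\zeta_x:=\sum_{v<w}A^O_{vw}x_{vw}\,,
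\]
so that $\phi(A^O)=\sup_{x\in\mathcal T}\zeta_x$. Splitting the indices by parity divides $A$ into four $N\times N$ blocks. All four are traceless, since $A\in\cA_0$. Thus $\E_OA^O=0$, and $\zeta$ is centred. The map $O\mapsto\zeta_x$ is $C|x|$-Lipschitz, so Lemma \ref{lem:tools}(i) gives $\|\zeta_x\|_{\psi_2}\lesssim|x|/\sqrt N$ for every vector $x$. By linearity, this also bounds the increments of $\zeta$.

Pick $x_0\in\mathcal T$. By \eqref{HS}, $|x_0|\lesssim\sqrt N$. Lemma \ref{lem:tools}(ii) now yields
\[
\E_O\,\phi(A^O)_+\leq\E_O|\zeta_{x_0}|+\E_O\sup_{x\in\mathcal T}(\zeta_x-\zeta_{x_0})\lesssim1+\E_\xi\sup_{\rho\in\cL}\tr\rho W\,.
\]
Averaging over $H$ and using Lemma \ref{lem:width} proves \eqref{fixedA}.

By Markov's inequality, there is a constant $C_0$, independent of $A$, such that $\theta:=C_0N/\sqrt{\log N}$ satisfies $\P(\phi(A)<\theta)\geq1/2$. Define
\[
\Lambda^A(H):=\max\{\tr\rho H:\rho\in\cS_j,\ \tr\rho Q_A\geq\theta\}\,.
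\]
The constraint set is deterministic. If it is empty, we put $\Lambda^A:=-\infty$, and \eqref{tail} below is trivial. Otherwise, $\Lambda(H)$ and $\Lambda^A(H)$ are maxima of linear functions of $g$. By \eqref{HS}, both are Lipschitz with constant at most $\sigma\sup_\rho\|\Gamma_k(\rho)\|_2\lesssim N^{(1-k)/2}$.

If $\phi(A)<\theta$, then no state of $\cL$ satisfies the constraint, and so $\Lambda(H)-\Lambda^A(H)>2\Delta$. This happens with probability at least $1/2$. Gaussian concentration therefore gives
\begin{equation}\label{tail}
\P\big(\Lambda(H)-\Lambda^A(H)\leq\Delta\big)\leq\exp(-c\Delta^2N^{k-1})\leq\exp(-cN^{11/5})\,.
\end{equation}

The unit ball of $(\cA_0,\|\cdot\|)$ has a $1/2$-net with at most $5^{2N^2}$ elements. With probability at least $1-\e^{-N}$, the event in \eqref{tail} fails for all of them. In that case, every $\rho\in\cS_j$ with $\tr\rho H\geq\Lambda(H)-\Delta$ satisfies $\tr\rho Q_A<\theta$ on the net. The linear functional $A\mapsto\tr\rho Q_A$ then has norm at most $2\theta$ on $\cA_0$. This proves Proposition \ref{prop:order}. \qed

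\section{Proof of Proposition \ref{prop:wick}}\label{sec:wick}

For even $q$ put $d_q:=N^{-q/2}|M_q(\rho)-M_q(\omega)|^2$. We shall show that
\begin{equation}\label{rec}
d_q\lesssim\big(d_{q-2}+\sqrt\varepsilon\big)^{1/3}\qquad(q=2,4,\dots,2k)\,.
\end{equation}
Since $d_0=0$, this gives $d_{2s}\lesssim\varepsilon^{3^{-s}/2}$. The proposition then follows from \eqref{GammaM}, because $4\delta=3^{-k}/2$.

Fix $q$ and let $t:=M_q(\rho)-M_q(\omega)$. For each $v$, let $t_v:=t(v,\cdot)$, an antisymmetric tensor of odd order $r:=q-1$. Define
\[
|t_v|_{\mathrm{op}}:=\max\big\{|t(v,u,\cdot)|:u\in\mathbb R^{2N},\ |u|=1\big\}\,,\qquad t(v,u,\cdot):=\sum_wu(w)\,t(v,w,\cdot)\,.
\]
Below, $\rho'$ denotes either $\rho$ or $\omega$.

\paragraph{Step 1.} We claim that
\begin{equation}\label{frob}
\tr\rho'(Q_A^\circ)^2\lesssim\varepsilon N\|A\|_2^2\qquad(A\in\cA)\,.
\end{equation}
Under $\omega$, the centred terms of $Q_A^\circ$ that involve different sets of orbitals are orthogonal. The left-hand side is then $O(\|A\|_2^2)$, which suffices since $\varepsilon N\geq1$.

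For $\rho$, assume that $\|A\|_2=1$. Write $A=A'+A''$, where $A'\in\cA$ is the spectral part of $A$ with singular values at most $(\varepsilon N)^{-1/2}$. The hypothesis gives $\tr\rho(Q_{A'}^\circ)^2\leq\varepsilon N$. For the other part, $\|Q_{A''}^\circ\|\leq\|A''\|_1\leq(\varepsilon N)^{1/2}$. This proves \eqref{frob}.

\paragraph{Step 2.} We claim that
\begin{equation}\label{opsum}
N^{-q/2}\sum_v|t_v|_{\mathrm{op}}^2\lesssim d_{q-2}+\sqrt\varepsilon\,.
\end{equation}
For each $v$, choose a unit vector $u_v$ that attains $|t_v|_{\mathrm{op}}$. By antisymmetry we may take $u_v(v)=0$. Let $Z_v:=\chi_v\chi(u_v)$ and $z_v:=\tr\omega Z_v$. Then $Z_v$ is unitary and $|z_v|\leq1$. For $|K|=q-2$ and $v\notin K$, we have
\begin{equation}\label{three}
M_q(\rho')(v,u_v,K)=z_vM_{q-2}(\rho')(K)+\tr\rho'(Z_v-z_v)\chi_K+\sum_{w\in K}\pm u_v(w)\,M_{q-2}(\rho')(v,K\setminus\{w\})\,.
\end{equation}
For $v\in K$ the left-hand side vanishes. We subtract \eqref{three} for $\rho'=\omega$ from \eqref{three} for $\rho'=\rho$, and sum the squared moduli over $v$ and $K$. The first term contributes $O(N^{q/2}d_{q-2})$. The third contributes $O(N^{q/2-1})$, by \eqref{HS} and $|u_v|=1$.

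The second term is the Hilbert--Schmidt inner product of $\varphi_v:=(Z_v-z_v)^*\rho'^{1/2}$ and $\psi_K:=\chi_K\rho'^{1/2}$. Let $\Phi$ and $\Psi$ be the Gram matrices of these two families. By the Cauchy--Schwarz inequality,
\[
\sum_{v,K}|\langle\varphi_v,\psi_K\rangle|^2\leq\|\Phi\|_2\|\Psi\|_2\,,
\]
and $\|\Psi\|_2\lesssim N^{q/2-1}$ by \eqref{HS}. For $x\in\mathbb R^{2N}$ we have $\sum_vx_v(Z_v-z_v)^*=\ii Q_A^\circ$, where $A_{vw}=x_vu_v(w)-x_wu_w(v)$ and $\|A\|_2\leq2|x|$. Applying \eqref{frob} to the real and imaginary parts of a complex vector, we get $\|\Phi\|\lesssim\varepsilon N$. Since $\tr\Phi\leq8N$, it follows that $\|\Phi\|_2\lesssim\sqrt\varepsilon N$. So the second term contributes $O(\sqrt\varepsilon N^{q/2})$, and \eqref{opsum} follows.

\paragraph{Step 3.} We claim that, for each $v$,
\begin{equation}\label{odd}
|t_v|^3\lesssim N^{q/2-1}\big(|t_v|_{\mathrm{op}}+N^{-1}|t_v|\big)\,.
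\end{equation}
As in \cite{Chr}, we use the cancellation of the top degree in the square of an odd operator. Let $b$ be the real tensor $t_v$ or $\ii t_v$, and put $B:=\sum_{|I|=r}b(I)\chi_I$. Then $B^*=\pm B$. Since $b(I)=0$ for $v\in I$, and $\chi_v$ is unitary,
\begin{equation}\label{CS}
|b|^2=|\tr(\rho-\omega)\chi_vB|\leq|\tr\rho B^2|^{1/2}+|\tr\omega B^2|^{1/2}\,.
\end{equation}

Expand $B^2$ as a sum over pairs $I,J$. As $r$ is odd, $\chi_I$ and $\chi_J$ anticommute when $|I\cap J|$ is even, and these terms cancel. For odd $s\leq r$, let $b_s$ be the matrix with entries $b(S,I')$, where $|S|=s$ and $|I'|=r-s$. Up to a sign that depends only on $r$ and $s$, the terms with $|I\cap J|=s$ contribute to $\tr\rho'B^2$ the amount
\[
\sum_{|I'|=|J'|=r-s}(b_s^{\mathsf T}b_s)_{I'J'}\,M_{2(r-s)}(\rho')(I',J')\,.
\]
By \eqref{HS} and $\|b_s^{\mathsf T}b_s\|_2\leq\|b_s\|\|b_s\|_2$, this is $O(\|b_s\|\,|b|\,N^{(r-s)/2})$. Now $\|b_1\|=|t_v|_{\mathrm{op}}$, while $\|b_s\|\lesssim|b|$ for $s\geq3$. Hence
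\[
|\tr\rho'B^2|\lesssim N^{q/2-1}|b|\big(|t_v|_{\mathrm{op}}+N^{-1}|b|\big)\,.
\]
Together with \eqref{CS}, this gives \eqref{odd}.

\paragraph{Step 4.} Put $p_v:=N^{-(q-2)/4}|t_v|$ and $o_v:=N^{-(q-2)/4}|t_v|_{\mathrm{op}}$. Then \eqref{odd} reads $p_v^3\lesssim o_v+p_v/N$, which implies $p_v^2\lesssim o_v^{2/3}+N^{-1}$. By Jensen's inequality,
\[
d_q\leq\frac1N\sum_vp_v^2\lesssim\Big(\frac1N\sum_vo_v^2\Big)^{1/3}+\frac1N\,.
\]
Inserting \eqref{opsum} proves \eqref{rec}. \qed

\section{Proof of Lemma \ref{lem:levels}}\label{sec:levels}

We work on the event $\Omega$. Put $i:=\max\cI$ and $r_0:=\lceil|\cI|/N\rceil$.

\subsection{Removing two particles}
We first show that
\begin{equation}\label{sector}
\Lambda_j(H)\leq\lambda_{r_0}+C\,.
\end{equation}
For $n\in\{m+1,m+2\}$, the map $\mathcal D\rho:=n^{-1}\sum_ac_a\rho c_a^*$ sends operators on $\cH_n$ to operators on $\cH_{n-1}$. It preserves positivity and the trace. It maps the identity to $(N-n+1)/n\leq C$ times the identity. From $\sum_ac_a^*Hc_a=(\num-k)H$ we get
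\[
\tr(\mathcal D\rho)H=(1-k/n)\tr\rho H\,.
\]

Let $\rho\in\cS_j$ have diagonal blocks $\rho_m$ and $\rho_{m+2}$. Then $\widetilde\rho:=\rho_m+\mathcal D^2\rho_{m+2}$ is a state on $\cH_m$. It satisfies $\widetilde\rho\leq C/|\cI|$ and $\tr\widetilde\rho H\geq\tr\rho H-C$. Its weight on the first $r_0-1$ eigenvectors of $H$ is at most $C(r_0-1)/|\cI|\leq C/N$. Since $\|H\|\lesssim N$, we get $\tr\widetilde\rho H\leq\lambda_{r_0}+C$. This proves \eqref{sector}, and hence the lemma for $\cI=\{1\}$.

\subsection{Growth of the number of levels}
Next we show that
\begin{equation}\label{double}
\lambda_r-\lambda_s\lesssim N^{3/4}\qquad\text{for }1\leq r\leq s\leq\min\{2r,3D/4\}\,.
\end{equation}
We follow the argument of Gromov and Milman \cite{GM} that derives concentration from a spectral gap.

Under conjugation by $\mathrm U(N)$, the operators on $\cH_m$ decompose into the irreducible representations with highest weights $(1^l,0^{N-2l},(-1)^l)$, where $0\leq l\leq\min\{m,N-m\}$. Each occurs once, by Pieri's rule, and $l=0$ corresponds to the scalars. The quadratic Casimir operator has eigenvalue $2l(N+1-l)$ on the $l$th component. This is at least $2N$ for $l\geq1$. Thus every operator $X$ on $\cH_m$ satisfies
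\begin{equation}\label{casimir}
2N\,\big\|X-D^{-1}\tr X\big\|_2^2\leq\sum_{a,b}\big\|[c_a^*c_b,X]\big\|_2^2\,,
\end{equation}
with all norms taken on $\cH_m$.

Assume that $\lambda_r>\lambda_s$. Let $f$ equal $0$ on $(-\infty,\lambda_s]$, equal $1$ on $[\lambda_r,\infty)$, and be affine in between. Take $X:=f(H|_{\cH_m})$. Its rank is less than $s$, so
\[
\big\|X-D^{-1}\tr X\big\|_2^2\geq(1-s/D)\tr X^2\geq r/4\,.
\]
In an eigenbasis of $H$, the $(l,l')$ entry of $[c_a^*c_b,X]$ vanishes unless $\min\{l,l'\}<s$. Its modulus is at most $(\lambda_r-\lambda_s)^{-1}$ times that of the same entry of $[c_a^*c_b,H]$. By the definition of $\Omega$,
\[
\big\|[c_a^*c_b,X]\big\|_2^2\leq\frac{2s\,\|[c_a^*c_b,H]\|^2}{(\lambda_r-\lambda_s)^2}\lesssim\frac{r\sqrt N}{(\lambda_r-\lambda_s)^2}\,.
\]
Inserting the last two displays into \eqref{casimir} gives \eqref{double}.

Finally, let $\cI\neq\{1\}$ be admissible. Then $\Delta=N^{9/10}$ and $r_0\leq i\leq\min\{2\Theta Nr_0,3D/4\}$. Applying \eqref{double} $O(N^{1/8})$ times gives $\lambda_{r_0}-\lambda_i\lesssim N^{7/8}$. By \eqref{sector}, $\Lambda_j(H)-\lambda_i\leq CN^{7/8}\leq\Delta/2$. \qed

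\appendix
\section{Proof of Lemmas \ref{lem:HS} and \ref{lem:norm}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:HS}]
The operators $\chi_v\otimes\chi_v$ on $\cF\otimes\cF$ are commuting Hermitian involutions. Their $q$th elementary symmetric polynomial is $S_q:=\sum_{|I|=q}\chi_I\otimes\chi_I$. For even $q$, its expectation in $\rho\otimes\rho$ is $(-1)^{q/2}|M_q(\rho)|^2$. The recursion
\[
S_1S_q=(q+1)S_{q+1}+(2N-q+1)S_{q-1}
\]
shows that $(2N)^{-q/2}S_q=P_q(S_1/\sqrt{2N})$. Here $P_q$ is a polynomial of degree $q$ with leading coefficient $1/q!$, and its coefficients are bounded uniformly in $N$. For even $q$, the polynomial $P_q-P_{q+2}$ is therefore bounded above on $\mathbb R$, uniformly in $N$. If $4\mid q$, taking its expectation gives
\[
(2N)^{-q/2}|M_q(\rho)|^2+(2N)^{-(q+2)/2}|M_{q+2}(\rho)|^2\lesssim1\,.
\]
This proves the first bound in \eqref{HS} for all even $q$. The second follows, because a set of size $2s$ is the symmetric difference of $O(N^{q-s})$ pairs $I,J$.

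Each $c_\alpha^*c_\gamma$ with $|\alpha|=|\gamma|=k$ is a combination, with bounded coefficients, of $O(1)$ monomials $\chi_I$ with $|I|=2s\leq2k$. Suppose that $\chi_I$ occurs. The orbitals that contribute one index to $I$ form the symmetric difference of $\alpha$ and $\gamma$. Those that contribute two lie in $\alpha\cap\gamma$, which has exactly $k-s$ further elements. So a given $\chi_I$ occurs for $O(N^{k-s})$ pairs $\alpha,\gamma$. This gives \eqref{GammaM}. It also gives $\|\Gamma_k(\rho)\|_2^2\lesssim\sum_{s=0}^kN^{k-s}|M_{2s}(\rho)|^2\lesssim N^k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:norm}]
All mixed moments of the $g_x$ are nonnegative, and $\dim\cF=2^N$. Expanding the trace of the $2N$th power gives
\[
\E\Big\|\sum_xg_xY_x\Big\|^{2N}\leq2^N\,\E\Big(\sum_xg_x\|Y_x\|\Big)^{2N}\leq\Big(4N\sum_x\|Y_x\|^2\Big)^N\,.
\]
This proves \eqref{khin}, as well as $\E\|H\|^{2N}\leq(CN)^{2N}$.

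Now fix $a$, and write $B:=[c_a,H]=\sigma\sum_xg_xB_x$ with $B_x:=[c_a,\widehat e_x]$. Let $e_x$ be built from $E_{\alpha\gamma}$. Then $B_x=0$ unless $a\in\alpha\cup\gamma$, and we keep only the remaining $O(N^{2k-1})$ indices $x$. Each $B_x$ is odd. It involves only the orbitals in $\alpha\cup\gamma$, and it involves $a$ only if $a\in\alpha\cap\gamma$. Hence each orbital is involved in $O(N^{2k-2})$ of the $B_x$.

Write $x\sim y$ if $B_x$ and $B_y$ involve a common orbital. There are $O(N^{4k-3})$ such pairs. For all other pairs, $B_x^*$ and $B_y$ anticommute. Expanding the trace as before,
\[
\E\|B\|^{4N}\leq\E\tr(B^*B+BB^*)^{2N}\leq2^N\,\E\,\Xi^{2N}\,,\qquad\Xi:=C\sigma^2\sum_{x\sim y}g_xg_y\,.
\]
The quadratic form $\Xi$ has mean $O(1)$ and variance $O(\sigma^4N^{4k-3})=O(N^{-1})$. By hypercontractivity, its $L^{2N}$ norm is at most $\E\,\Xi+2N(\var\Xi)^{1/2}\lesssim\sqrt N$. Markov's inequality and a union bound over $a$ complete the proof.
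\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{ACKK} E.~R. Anschuetz, C.-F. Chen, B.~T. Kiani, and R.~King, \emph{Strongly interacting fermions are non-trivial yet non-glassy}, arXiv:2408.15699.
\bibitem{BPZ} Z.~Bao, G.~Pan, and W.~Zhou, \emph{Central limit theorem for partial linear eigenvalue statistics of Wigner matrices}, J. Stat. Phys. \textbf{150} (2013), 88--129.
\bibitem{BKM} A.~Basu, P.~K. Kothari, and S.~Midha, \emph{Sharp bounds on ground state energy of the SYK model}, arXiv:2607.27185.
\bibitem{BW} L.~Benet and H.~A. Weidenm\"uller, \emph{Review of the $k$-body embedded ensembles of Gaussian random matrices}, J. Phys. A \textbf{36} (2003), 3569--3593.
\bibitem{BF} O.~Bohigas and J.~Flores, \emph{Spacing and individual eigenvalue distributions of two-body random Hamiltonians}, Phys. Lett. B \textbf{35} (1971), 383--386.
\bibitem{CBP} E.~Carro, L.~Benet, and I.~P\'erez Castillo, \emph{A smooth transition towards a Tracy--Widom distribution for the largest eigenvalue of interacting $k$-body fermionic embedded Gaussian ensembles}, arXiv:2210.05730.
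\bibitem{Chr} M.~R. Christiansen, \emph{Hilbert--Schmidt estimates for fermionic 2-body operators}, arXiv:2305.00834.
\bibitem{FHMS} J.~Flores, M.~Horoi, M.~M\"uller, and T.~H. Seligman, \emph{Spectral statistics of the two-body random ensemble revisited}, arXiv:cond-mat/0006144.
\bibitem{FW} J.~B. French and S.~S.~M. Wong, \emph{Validity of random matrix theories for many-particle systems}, Phys. Lett. B \textbf{33} (1970), 449--452.
\bibitem{GM} M.~Gromov and V.~D. Milman, \emph{A topological application of the isoperimetric inequality}, Amer. J. Math. \textbf{105} (1983), 843--854.
\bibitem{GMV} G.~Gur-Ari, R.~Mahajan, and A.~Vaezi, \emph{Does the SYK model have a spin glass phase?}, J. High Energy Phys. (2018), no.~11, 070.
\bibitem{HO} M.~B. Hastings and R.~O'Donnell, \emph{Optimizing strongly interacting fermionic Hamiltonians}, Proc. 54th ACM STOC (2022), 776--789.
\bibitem{He} Y.~He, \emph{Free energy and spectral edge of the SYK model}, arXiv:2607.18998.
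\bibitem{HK} Y.~He and A.~Knowles, \emph{Fluctuations of extreme eigenvalues of sparse Erd\H{o}s--R\'enyi graphs}, Probab. Theory Related Fields \textbf{180} (2021), 985--1056.
\bibitem{HLY} J.~Huang, B.~Landon, and H.-T. Yau, \emph{Transition from Tracy--Widom to Gaussian fluctuations of extremal eigenvalues of sparse Erd\H{o}s--R\'enyi graphs}, Ann. Probab. \textbf{48} (2020), 916--962.
\bibitem{KNNS} Y.~Kamijima, S.~Nakajima, R.~Noda, and K.~Sasaya, \emph{A central limit theorem for high-temperature SYK model: a case study on mathematical research using AI and Lean}, arXiv:2610.18440.
\bibitem{KCV} V.~K.~B. Kota, N.~D. Chavda, and M.~Vyas, \emph{Embedded random matrix ensembles to statistical shell model: operation of $q$-normal forms}, arXiv:2606.29210.
\bibitem{Linz} W.~Linz, \emph{$L$-systems and the Lov\'asz number}, arXiv:2402.05818.
\bibitem{MF} K.~K. Mon and J.~B. French, \emph{Statistical properties of many-particle spectra}, Ann. Physics \textbf{95} (1975), 90--111.
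\bibitem{QS} X.-L. Qi and A.~Streicher, \emph{Quantum epidemiology: operator growth, thermal effects, and SYK}, J. High Energy Phys. (2019), no.~8, 012.
\bibitem{Ver} R.~Vershynin, \emph{High-dimensional probability}, Cambridge University Press, 2018.
\bibitem{Vis} F.~L.~A. Visconti, \emph{Hilbert--Schmidt norm estimates for fermionic reduced density matrices}, arXiv:2504.03488.
\end{thebibliography}
}

\end{document}
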